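# Routh Reduction by Stages for Arbitrary Lagrangians and Normal Subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Routh reduction by stages holds for every invariant magnetic Lagrangian system, every closed normal subgroup and every value of the momentum. No regularity of the Lagrangian, no connectedness of isotropy groups and no global momentum map is needed. The main results are: (i) a class of *foliated* magnetic Lagrangian systems within which Routh reduction can be iterated indefinitely; (ii) an isomorphism of Lagrangian systems between the direct reduction and a partial Hamilton–Pontryagin extension of the reduction by stages; (iii) a characterization of the subgroups, normal or not, whose Routh reduction is equivalent to that of the full group. We also find exact conditions under which the second stage can be carried out within the usual class of magnetic Lagrangian systems, and we show by examples that they can fail.

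## 1 Introduction

Routh reduction fixes the momentum of a $G$-invariant Lagrangian system and divides out the remaining symmetry, while keeping the equations in Euler–Lagrange form. If $K$ is a normal subgroup of $G$, one may reduce first by $K$, at a value $\nu$, and then by the residual group $G_\nu/K_\nu$. The Hamiltonian version of this procedure is treated in [9].

The Lagrangian version is due to Langerock, Mestdag and Vankerschaver [8, Section 6.2], who introduced magnetic Lagrangian systems for the purpose. Their theorem starts from an ordinary hyperregular Lagrangian. It assumes that $K_\nu$ is connected and that the Lagrangian is *$G$-hyperregular*, that is, regular along every subspace of the Lie algebra. For a pseudo-Riemannian kinetic energy, this last condition forces the inertia tensor to be definite. They remark that hyperregularity can be relaxed by means of presymplectic reduction.

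Other work has developed parts of this picture. A single Routh reduction is possible without regularity [6, 5]. Transformations between magnetic Lagrangian systems are studied in [7, 4], and in [7] they relate the two reductions for a semidirect product when the second stage is trivial. A trivial second stage for Abelian $K$ is also the subject of [1], on the symplectic side. To our knowledge, the general Lagrangian theorem has not been extended beyond [8].

In this paper we remove all of its hypotheses. This cannot be done inside the framework of [8], for two reasons.

First, if $K_\nu$ is disconnected, the magnetic term after the first stage may have no potential for the residual group. We therefore let the momentum take its meaning on the universal cover. For symplectic actions this device is used in [10], and Hamiltonian reduction by stages without a momentum map is treated in [12].

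Second, $G_\nu/K_\nu$ need not act properly on $Q/K$, although this is asserted in [8]. In Section 6.2 we give an example that satisfies every hypothesis of that theorem and in which the base $(Q/K)/(G_\nu/K_\nu)$ of the final system is not a manifold. We therefore replace the fibration of a magnetic Lagrangian system by a foliation.

With these two changes the theorem holds unconditionally (Theorem 5.1), and for any number of stages. It also says more than that solutions correspond. The twice reduced system *is* the Routh reduction by the single subgroup $KG_\nu$, and the directly reduced system is obtained from it by a partial Legendre transformation, written in Hamilton–Pontryagin form. The group-theoretic input is Pukanszky's condition. Its Hamiltonian role, through symplectic induction and Frobenius reciprocity, is well known [2, 16, 14].

Sections 2 and 3 introduce the systems and their momentum levels. Section 4 treats reduction in one step and reduction by a subgroup. Section 5 contains the main theorem, its form for regular Lagrangians, and a version for actions that are not free. Examples are given in Section 6.

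## 2 Foliated magnetic Lagrangian systems

Manifolds and Lie groups are second countable. Curves are smooth and defined on an open interval $I$.

**Definition 2.1.** A *foliated magnetic Lagrangian system*, or briefly a *system*, is a quadruple $\mathcal S=(P,V,L,\mathcal B)$, where

1. $P$ is a connected manifold and $V\subset TP$ is an involutive subbundle;
2. $L$ is a smooth function on $TP/V$, also regarded as a function on $TP$;
3. $\mathcal B$ is a closed 2-form on $P$.

A curve $p:I\to P$ is a *solution* if
$$\delta\int L(\dot p)\,dt+\int\mathcal B(\delta p,\dot p)\,dt=0$$
for all compactly supported variations. The set of solutions is denoted by $\operatorname{Sol}(\mathcal S)$. An *isomorphism* is a diffeomorphism that preserves $V$, $L$ and $\mathcal B$.

A magnetic Lagrangian system $(\epsilon:P\to Q,L,\mathcal B)$ in the sense of [8] is the case $V=\ker T\epsilon$. An *ordinary* system $(Q,L)$ has $V=0$ and $\mathcal B=0$. Connectedness is only a convention, since one can restrict to a component and its stabilizer.

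We use two elementary facts.

**(F1)** For a 1-form $\alpha$, the pairs $(L,\mathcal B)$ and $(L-\alpha,\mathcal B+d\alpha)$ have the same solutions. Indeed, $\delta\int\alpha(\dot p)\,dt=\int d\alpha(\delta p,\dot p)\,dt$.

**(F2)** If $(L,\mathcal B)$ is pulled back along a submersion, a curve is a solution if and only if its projection is one. Indeed, the first variation depends only on the projected variation, and variations can be lifted.

**Pontryagin extensions.** The next construction applies the Hamilton–Pontryagin principle [15] to some of the velocities only. Suppose that $TP/V=E\oplus E'$ and that the preimage $V_E\subset TP$ of $E$ is involutive. We write $v^E$ and $v'$ for the two components of the class of $v\in TP$.

**Definition 2.2.** The *Pontryagin extension* $\mathcal S^E$ lives on the total space of $\tau:E\oplus E^*\to P$. Its foliation is $(T\tau)^{-1}(V_E)$. For a vector $w$ at $(e,y)$, with $v=T\tau(w)$, we set
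$$L^E(w)=L(v'+e)-\langle y,e\rangle,\qquad \theta(w)=\langle y,v^E\rangle,\qquad \mathcal B^E=\tau^*\mathcal B+d\theta .$$

**Lemma 2.3.** *The projection $\tau$ induces a bijection $\operatorname{Sol}(\mathcal S^E)\to\operatorname{Sol}(\mathcal S)$.*

*Proof.* By (F1) we may use the form $\tau^*\mathcal B$ and the Lagrangian
$$L^E+\theta=L(v+u)-\langle y,u\rangle,\qquad u=e-v^E .$$
Varying $y$ and $e$ gives $e=\dot p^E$ and $y=\mathbb FL(\dot p)|_E$, where $\mathbb FL$ is the fibre derivative. These equations determine a unique lift of any curve $p$. Along this lift the function $L(v+u)-L(v)-\langle y,u\rangle$ has zero differential. By (F2), the lift is therefore a solution if and only if $p$ is. ∎

## 3 Invariant systems and momentum levels

Groups act on the right. We write $\xi_P$ for the fundamental vector field of $\xi\in\mathfrak g$, and $\mathfrak g_P\subset TP$ for the span of these fields. We set $\langle \mathrm{Ad}_g^*m,\xi\rangle=\langle m,\mathrm{Ad}_g\xi\rangle$. Annihilators are denoted by $\circ$, and identity components by a superscript $0$.

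**Definition 3.1.** A system is *$G$-invariant* if $G$ acts freely and properly on $P$, preserves $V$, $L$ and $\mathcal B$, and $V\cap\mathfrak g_P=0$. We then define $J:TP\to\mathfrak g^*$ by $\langle J(v),\xi\rangle=\langle\mathbb FL(v),\xi_P\rangle$.

Every invariant magnetic Lagrangian system of [8] is of this kind.

Let $\tilde P$ be the universal cover of $P$. The lifts of the transformations in $G$ form a Lie group $\tilde G$, an extension of $G$ by the deck group. It is the structure group of the principal bundle $\tilde P\to P/G$, and the lifted system is $\tilde G$-invariant. The 1-forms $i_{\xi_P}\mathcal B$ are closed, so they become exact on $\tilde P$.

**Definition 3.2.**

1. A *level* is a function $\mu:\tilde P\to\mathfrak g^*$ whose components $\mu_\xi=\langle\mu,\xi\rangle$ satisfy $d\mu_\xi=i_{\xi_{\tilde P}}\mathcal B$.
2. A solution *has level $\mu$* if one of its lifts $\tilde p$ satisfies $J(\dot{\tilde p})=\mu(\tilde p)$.
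3. $\operatorname{Sol}_\mu(\mathcal S,G)$ is the set of those $G$-orbits of solutions that contain a solution of level $\mu$.

For an ordinary system, a level is a constant, namely the value of the momentum. If $\mathcal B$ has a potential $\delta$ as in [8], the levels are the functions $\delta+\text{const}$.

**Convention.** Until the end of Section 5.1 we assume that $P$ is simply connected. For general $P$, every construction is by definition applied to $\tilde P$, with $G$ and its subgroups replaced by their preimages in $\tilde G$. If a level descends to $P$, it is fixed by the deck group, and the quotients below are the usual quotients of $P$.

**Lemma 3.3.**

1. *The levels form an affine space over $\mathfrak g^*$. The group $G$ acts on it by $(\mu\cdot g)(p)=\mathrm{Ad}_g^*\mu(pg^{-1})$, with linear part $\mathrm{Ad}^*_g$.*
2. *The generator of $\xi$ at $\mu$ is $\Sigma_\mu(\xi,\cdot)$, where*
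$$\Sigma_\mu(\xi,\eta)=\langle\mu,[\xi,\eta]\rangle-\xi_P(\mu_\eta)=\langle\mu,[\xi,\eta]\rangle+\mathcal B(\xi_P,\eta_P)$$
*is a skew form on $\mathfrak g$ that does not depend on the point of $P$.*
3. *Every solution has exactly one level. If $p$ has level $\mu$, then $pg$ has level $\mu\cdot g$.*

*Proof.* Two levels differ by a constant. The invariance of $\mathcal B$ and the identity $\xi_P(pg)=(\mathrm{Ad}_g\xi)_P(p)\,g$ show that $\mu\cdot g$ is a level. Differentiating the constant $\mu\cdot\exp(t\xi)-\mu$ gives statement 2. The variation $\delta p=f(t)\xi_P$ yields $\frac d{dt}\langle J(\dot p),\xi\rangle=\mathcal B(\xi_P,\dot p)$, so $J(\dot p)-\mu(p)$ is constant along a solution. Finally, $J(vg)=\mathrm{Ad}_g^*J(v)$. ∎

Let $G_\mu$ be the isotropy group of $\mu$. By statement 3, $\operatorname{Sol}_\mu(\mathcal S,G)$ is the set of solutions of level $\mu$, modulo $G_\mu$.

The same notions apply to a Lie subgroup $N\subset G$, which need not be closed, and to $\lambda=\mu|_{\mathfrak n}$. The isotropy group $N_\lambda$ has Lie algebra $\mathfrak n_\lambda=\{\zeta\in\mathfrak n:\Sigma_\mu(\zeta,\mathfrak n)=0\}$.

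## 4 Routh reduction

### 4.1 Reduction in one step

Let $\mathcal S$ be $G$-invariant, and let $N$ and $\lambda$ be as above. Assume that $N_\lambda$ is closed in $G$, which is automatic if $N$ is closed.

By a *connection* we mean an $N_\lambda$-equivariant $\mathfrak n$-valued 1-form $\mathcal A$ with $\mathcal A(\xi_P)=\xi$ for $\xi\in\mathfrak n$ and $\mathcal A|_V=0$. Connections exist: take the orthogonal complement of $V\oplus\mathfrak n_P$ for a $G$-invariant Riemannian metric.

Let $N_\lambda$ act on $P\times\mathfrak n$ by $(p,\eta)h=(ph,\mathrm{Ad}_{h^{-1}}\eta)$. On $P\times\mathfrak n$ define
$$\begin{gathered}\hat V=(V\oplus\mathfrak n_P)\times T\mathfrak n,\qquad \hat{\mathcal B}=\mathcal B+d\langle\lambda,\mathcal A\rangle,\\ \hat L(v,\eta)=L\big(v-\mathcal A(v)_P+\eta_P\big)-\langle\lambda,\eta\rangle .\end{gathered}\tag{1}$$
These objects are $N_\lambda$-invariant. The distribution $\hat V$ is involutive, because $V$ is involutive and invariant. It contains the tangent spaces of the $N_\lambda$-orbits, and $\hat L$ factors through the quotient by $\hat V$. For $\zeta\in\mathfrak n_\lambda$, Cartan's formula gives $i_{\zeta_P}\hat{\mathcal B}=d\lambda_\zeta-d\lambda_\zeta=0$.

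Hence (1) descends to a system $\mathcal S_\lambda$ on $(P\times\mathfrak n)/N_\lambda$, the *Routh reduction of $\mathcal S$ by $N$ at $\lambda$*. The idea of retaining $\eta$ as an auxiliary configuration variable is due to Langerock and Castrillón López [6], who proved the following theorem for ordinary systems.

**Theorem 4.1** (Routh reduction). *The map $p\mapsto[p,\mathcal A(\dot p)]$ induces a bijection $\operatorname{Sol}_\lambda(\mathcal S,N)\to\operatorname{Sol}(\mathcal S_\lambda)$.*

*Proof.* Every curve in the quotient lifts to a curve $(p,\eta)$, and by (F2) we may work with (1). The substitution $\zeta=\eta-\mathcal A(\dot p)$ is a bijection of curves that preserves compactly supported variations. By (F1), $(p,\eta)$ is a solution if and only if $(p,\zeta)$ is a solution for the form $\mathcal B$ and the Lagrangian
$$L(\dot p+\zeta_P)-\langle\lambda(p),\zeta\rangle .$$
Varying $\zeta$ gives
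$$J(\dot p+\zeta_P)|_{\mathfrak n}=\lambda(p).\tag{2}$$
Thus a curve $(p,0)$ is a solution exactly when $p$ is a solution of $\mathcal S$ of level $\lambda$.

Now let $(p,\zeta)$ be any solution. Vary $p$ through $p\exp(sf\xi)$, with $\xi\in\mathfrak n$ and $f\in C_c^\infty(I)$. By invariance, the first term of the Lagrangian becomes
$$L\big(\dot p+(s\dot f\xi+\mathrm{Ad}_{\exp(sf\xi)}\zeta)_P\big).$$
Using (2), we obtain
$$0=\int\Big(\dot f\lambda_\xi+f\langle\lambda,[\xi,\zeta]\rangle-f\,\xi_P(\lambda_\zeta)+f\,\mathcal B(\xi_P,\dot p)\Big)dt=\int f\,\Sigma_\mu(\xi,\zeta)\,dt,$$
since the first and last terms add up to $\frac d{dt}(f\lambda_\xi)$. Hence $\zeta(t)\in\mathfrak n_\lambda$ for all $t$.

Changing the lift by a curve $h(t)$ in $N_\lambda$ replaces $\zeta$ by $\mathrm{Ad}_{h^{-1}}(\zeta-\dot hh^{-1})$. The equation $\dot hh^{-1}=\zeta$ has a solution on all of $I$. So every solution of $\mathcal S_\lambda$ has a lift with $\zeta=0$, and this lift is unique up to a constant element of $N_\lambda$. ∎

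**Eliminating the auxiliary variable.** We call $L$ *$N$-regular at $\lambda$* if, for every $v$, the function $\hat L(v,\cdot)$ on $\mathfrak n$ has exactly one critical point, and this point is nondegenerate. The condition does not depend on $\mathcal A$.

In that case the critical value $R(v)=\operatorname{stat}_\eta\hat L(v,\eta)$ is smooth. It is the usual Routhian: $R(v)=L(u)-\langle\lambda,\mathcal A(u)\rangle$, where $u\in v+\mathfrak n_P$ is determined by $J(u)|_{\mathfrak n}=\lambda$. Together with $V\oplus\mathfrak n_P$ and $\hat{\mathcal B}$, it defines a system $\check{\mathcal S}_\lambda$ on $P/N_\lambda$.

The $\eta$-equation of (1) says that $\eta$ is the critical point, and there $\hat L-R$ has zero differential. Forgetting $\eta$ is therefore a bijection $\operatorname{Sol}(\mathcal S_\lambda)\to\operatorname{Sol}(\check{\mathcal S}_\lambda)$.

### 4.2 Subgroups that replace the full group

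**Definition 4.2.** A Lie subgroup $N$ satisfies *Pukanszky's condition at $\mu$* if, with $\lambda=\mu|_{\mathfrak n}$ and $H=N_\lambda$,
$$G_\mu\subset N\qquad\text{and}\qquad\mu\cdot H=\mu+\mathfrak n^\circ .$$

In that case $G_\mu\subset H$ and $H=\{g\in G:\mu\cdot g\in\mu+\mathfrak n^\circ\}$. Hence $H$ is closed in $G$, and $\mathcal S_\lambda$ is defined even if $N$ is not closed.

**Theorem 4.3.** *Let $\mathcal S$ be $G$-invariant and let $N$ be a Lie subgroup of $G$.*

1. *Suppose that $N$ satisfies Pukanszky's condition at $\mu$, and let $\mathcal A$ be a connection for $N$. Then there is a connection $\mathcal A^0$ for $G$ such that $\mathcal S_\mu$ is isomorphic to a Pontryagin extension $(\mathcal S_\lambda)^E$, with $E$ of rank $\dim G-\dim N$. The resulting bijection of solutions is*
$$\operatorname{Sol}_\mu(\mathcal S,G)\to\operatorname{Sol}_\lambda(\mathcal S,N),\qquad p\bmod G_\mu\ \mapsto\ p\bmod H.\tag{3}$$
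2. *Conversely, let $V=0$ and let $L$ be hyperregular. If (3) is a well-defined bijection for every interval $I$, then $N$ satisfies Pukanszky's condition at $\mu$.*

*Proof.* We prove statement 1 in three steps.

**Step 1: the splitting.** Put $E=\ker\mathcal A\cap\mathfrak g_P$, and choose an $H$-invariant complement $C$ of $V\oplus E$ in $\ker\mathcal A$. Then
$$TP=V\oplus C\oplus E\oplus\mathfrak n_P,\qquad \mathfrak g_P=E\oplus\mathfrak n_P .$$
Let $\mathcal A^0$ be the connection for $G$ with kernel $V\oplus C$. It is $H$-equivariant. The splitting $TP/(V\oplus\mathfrak n_P)=E\oplus C$ descends to $(P\times\mathfrak n)/H$. The preimage of $E$ is involutive, because $V\oplus\mathfrak g_P$ is. The two components of $v$ are represented by
$$v^E=\big(\mathcal A^0(v)-\mathcal A(v)\big)_P,\qquad v'=v-\mathcal A^0(v)_P .$$

**Step 2: the diffeomorphism.** Send $(p,\eta,\mu')\in P\times\mathfrak g\times(\mu+\mathfrak n^\circ)$ to $(p,\eta',e,y)$, where
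$$\eta'=\mathcal A(\eta_P(p)),\qquad e=(\eta-\eta')_P(p),\qquad \langle y,\xi_P(p)\rangle=\langle\mu'(p),\xi\rangle\ \text{ for }\xi_P(p)\in E_p .$$
The space $\{\xi:\xi_P(p)\in E_p\}$ is a complement of $\mathfrak n$, and $\mu'(p)$ runs through all extensions of $\lambda(p)$. So this map is a diffeomorphism onto $\mathfrak n\times(E\oplus E^*)$. It is $H$-equivariant, because $(\mu'\cdot h)(ph)=\mathrm{Ad}_h^*\mu'(p)$.

The group $H$ is transitive on $\mu+\mathfrak n^\circ$, with isotropy group $G_\mu$. Restricting to $\mu'=\mu$ therefore gives a diffeomorphism from $(P\times\mathfrak g)/G_\mu$ onto the configuration space of $(\mathcal S_\lambda)^E$.

**Step 3: the structures agree.** We pull everything back to $P\times\mathfrak g$. Both foliations consist of the vectors whose $P$-component lies in $V\oplus\mathfrak g_P$. The Lagrangian of the extension is
$$L(v'+e+\eta'_P)-\langle\lambda,\eta'\rangle-\langle y,e\rangle=L\big(v-\mathcal A^0(v)_P+\eta_P\big)-\langle\mu,\eta\rangle .$$
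Moreover $\theta=\langle\mu,\mathcal A^0-\mathcal A\rangle$, so its magnetic term is
$$\mathcal B+d\langle\lambda,\mathcal A\rangle+d\theta=\mathcal B+d\langle\mu,\mathcal A^0\rangle .$$
These are the data (1) of $\mathcal S_\mu$. The projection $\tau$ sends $[p,\mathcal A^0(\dot p)]$ to $[p,\mathcal A(\dot p)]$. By Lemma 2.3 and Theorem 4.1, the map (3) is a bijection.

We turn to statement 2. The equations are now a second-order system in normal form, and $J$ is onto on each tangent space. Hence every level is attained by a solution on some interval. Since (3) is well defined and the action is free, $G_\mu\subset H$. A solution of level $\mu'\in\mu+\mathfrak n^\circ$ has $N$-level $\lambda$. By surjectivity it has the form $ph$, with $p$ of level $\mu$ and $h\in H$. Hence $\mu'=\mu\cdot h$. ∎

## 5 Routh reduction by stages

### 5.1 The main theorem

Let $K$ be a closed normal subgroup of $G$, let $\mu$ be a level, and put $\nu=\mu|_{\mathfrak k}$. Since $K$ is normal, $G$ acts on the levels of $K$. Let $G_\nu$ be the isotropy group of $\nu$, so that $K_\nu=K\cap G_\nu$. We set
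$$\bar G=G_\nu/K_\nu,\qquad N=KG_\nu,\qquad \lambda=\mu|_{\mathfrak n},\qquad H=N_\lambda .$$
Here $N$ is the image of $K\rtimes G_\nu\to G$. It is a Lie subgroup with Lie algebra $\mathfrak n=\mathfrak k+\mathfrak g_\nu$, and it may fail to be closed. The class of $\xi\in\mathfrak g_\nu$ in $\bar{\mathfrak g}=\mathfrak g_\nu/\mathfrak k_\nu$ is written $\bar\xi$.

We fix a $G_\nu$-equivariant connection $\mathcal A^1$ for $K$. This is no restriction, since the connection built from a $G$-invariant metric is $G$-equivariant.

**Theorem 5.1** (Routh reduction by stages). *Let $\mathcal S$ be any $G$-invariant system, $K$ any closed normal subgroup and $\mu$ any level. Let $\mathcal S_0$ be the reduction of $\mathcal S$ by $G$ at $\mu$, and $\mathcal S_1$ its reduction by $K$ at $\nu$.*

1. *The system $\mathcal S_1$ is $\bar G$-invariant.*
2. *The formula*
$$\rho_{\bar\xi}=\mu_\xi-\langle\nu,\mathcal A^1(\xi_P)\rangle,\qquad\xi\in\mathfrak g_\nu,\tag{4}$$
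*defines a level $\rho$ of $\mathcal S_1$. Every level of $\mathcal S_1$ arises in this way from some $\mu$ extending $\nu$. Let $\mathcal S_2$ be the reduction of $\mathcal S_1$ by $\bar G$ at $\rho$.*
3. *The map $p\mapsto[p,\mathcal A^1(\dot p)]$ induces a bijection $\operatorname{Sol}_\mu(\mathcal S,G)\to\operatorname{Sol}_\rho(\mathcal S_1,\bar G)$. Hence, whatever connections are used for $\mathcal S_0$ and $\mathcal S_2$, there is a canonical bijection*
$$\operatorname{Sol}(\mathcal S_0)\to\operatorname{Sol}(\mathcal S_2).$$
4. *The second connection can be chosen independent of the auxiliary variable of $\mathcal S_1$. For any such choice, $\mathcal S_2$ is isomorphic to a reduction of $\mathcal S$ by $N=KG_\nu$ at $\lambda$. For a suitable connection in the direct reduction, $\mathcal S_0$ is then isomorphic to a Pontryagin extension $(\mathcal S_2)^E$, with $E$ of rank $\dim G-\dim N$.*

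The proof consists of three lemmas.

**The isotropy groups.** The first lemma is the 'stages hypothesis' of [9], which was established by Mykytyuk and Stepin [11]. The argument goes back to Pukanszky [13]. We include it because we need it for affine actions.

**Lemma 5.2.** *The subgroup $N$ satisfies Pukanszky's condition at $\mu$, and*
$$H=\{g\in G_\nu:(\mu\cdot g-\mu)|_{\mathfrak g_\nu}=0\}=G_\mu K_\nu^0 .$$

*Proof.* We have $G_\mu\subset G_\nu\subset N$. Since $\mathfrak k\subset\mathfrak n$, we also have $H\subset G_\nu$, and the first description of $H$ follows.

Let $\perp$ refer to $\Sigma_\mu$. Then $\mathfrak g_\nu=\mathfrak k^\perp$ and $\mathfrak k_\nu=\mathfrak k\cap\mathfrak k^\perp$. The group $K_\nu$ preserves $\mu+\mathfrak k^\circ$. For $w\in\mathfrak k^\circ$, the generator of $\kappa\in\mathfrak k_\nu$ at $\mu+w$ is
$$\Sigma_\mu(\kappa,\cdot)+\langle w,[\kappa,\cdot]\rangle=\Sigma_\mu(\kappa,\cdot),$$
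because $\mathfrak k$ is an ideal. So $K_\nu^0$ acts on $\mu+\mathfrak k^\circ$ by translations, and these translations fill the subspace $\Sigma_\mu(\mathfrak k_\nu,\cdot)$.

Since $\mathfrak k^\perp$ contains the kernel of $\Sigma_\mu$, the annihilator of this subspace is
$$(\mathfrak k\cap\mathfrak k^\perp)^\perp=\mathfrak k^\perp+\mathfrak k=\mathfrak n .$$
Therefore $\mu\cdot K_\nu^0=\mu+\mathfrak n^\circ$. It follows that $K_\nu^0\subset H$, that $\mu\cdot H=\mu+\mathfrak n^\circ$, and that $H=G_\mu K_\nu^0$. ∎

**The residual symmetry.**

**Lemma 5.3.** *Statements 1 and 2 hold. The universal cover of $P_1=(P\times\mathfrak k)/K_\nu$ is $(P\times\mathfrak k)/K^0_\nu$, the lifted group of $\bar G$ is $G_\nu/K_\nu^0$, and the isotropy group of $\rho$ in it is $H/K_\nu^0$.*

*Proof.* The group $G_\nu$ acts freely and properly on $P\times\mathfrak k$, and it preserves the data (1) for $K$. Hence $\bar G$ acts freely and properly on $P_1$ and preserves $\mathcal S_1$. If $\xi\in\mathfrak g_\nu$ and $\xi_P(p)\in V\oplus\mathfrak k_P$, then $\xi\in\mathfrak k\cap\mathfrak g_\nu$, so $\bar\xi=0$. This proves statement 1.

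The space $P\times\mathfrak k$ is simply connected and $K_\nu^0$ is connected. Thus $(P\times\mathfrak k)/K_\nu^0$ is simply connected. It covers $P_1$ with deck group $K_\nu/K_\nu^0$, so the lifted group is $G_\nu/K_\nu^0$.

The right-hand side of (4) vanishes for $\xi\in\mathfrak k_\nu$, so it depends only on $\bar\xi$. The 1-form $\langle\nu,\mathcal A^1\rangle$ is $G_\nu$-invariant, and Cartan's formula gives
$$d\rho_{\bar\xi}=i_{\xi_P}\big(\mathcal B+d\langle\nu,\mathcal A^1\rangle\big).$$
The 2-form in brackets is annihilated by $\kappa_P$ for all $\kappa\in\mathfrak k_\nu$. Hence $\rho$ is $K_\nu^0$-invariant and defines a level of $\mathcal S_1$. Any other level differs from $\rho$ by an element of $\bar{\mathfrak g}^*$. Such an element is the restriction of an element of $\mathfrak k^\circ$, which we may add to $\mu$. This proves statement 2.

Finally, the second term in (4) is a $G_\nu$-equivariant function with values in $\mathfrak g_\nu^*$. Therefore
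$$\rho\cdot g-\rho=(\mu\cdot g-\mu)|_{\mathfrak g_\nu},\qquad g\in G_\nu,\tag{5}$$
and Lemma 5.2 identifies the isotropy group. ∎

**The twice reduced system.** A connection for the second stage that is independent of the auxiliary variable is the same as an $H$-equivariant $\bar{\mathfrak g}$-valued 1-form $\mathcal A^2$ on $P$ which vanishes on $V\oplus\mathfrak k_P$ and satisfies $\mathcal A^2(\xi_P)=\bar\xi$ for $\xi\in\mathfrak g_\nu$. One is obtained from a $G_\nu$-invariant complement of $V\oplus\mathfrak n_P$.

**Lemma 5.4.** *For such a connection, $\mathcal S_2$ is isomorphic to $\mathcal S_\lambda$, formed with the connection*
$$\mathcal A=\mathcal A^1+s\circ\mathcal A^2,\qquad\text{where}\quad s_p(\bar\xi)=\xi-\mathcal A^1(\xi_P(p))\in\mathfrak n .$$

*Proof.* The map $s_p$ is well defined and $G_\nu$-equivariant. It splits the projection $\mathfrak n\to\mathfrak n/\mathfrak k\cong\bar{\mathfrak g}$, and (4) reads $\rho=\lambda\circ s$. The form $\mathcal A$ is $H$-equivariant and vanishes on $V$. It satisfies $\mathcal A(\xi_P)=\xi$ both for $\xi\in\mathfrak k$ and for $\xi\in\mathfrak g_\nu$. So it is a connection for $N$.

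By Lemma 5.3, $\mathcal S_2$ lives on $(P\times\mathfrak k\times\bar{\mathfrak g})/H$. The map
$$(p,\kappa,\bar\eta)\mapsto(p,\eta),\qquad\eta=\kappa+s_p(\bar\eta),$$
is an $H$-equivariant diffeomorphism onto $P\times\mathfrak n$. Both foliations consist of the vectors whose $P$-component lies in $V\oplus\mathfrak n_P$.

Let $\hat L_1$ be the Lagrangian (1) for $K$. For $\xi\in\mathfrak g_\nu$ we have
$$\hat L_1(v+\xi_P,\kappa)=L\big(v-\mathcal A^1(v)_P+(\kappa+s\bar\xi)_P\big)-\langle\nu,\kappa\rangle.\tag{6}$$
Take $\bar\xi=\bar\eta-\mathcal A^2(v)$ and subtract $\langle\rho,\bar\eta\rangle=\langle\lambda,s\bar\eta\rangle$. The Lagrangian of $\mathcal S_2$ is then
$$L\big(v-\mathcal A(v)_P+\eta_P\big)-\langle\lambda,\eta\rangle.\tag{7}$$
Its magnetic term is
$$\mathcal B+d\langle\nu,\mathcal A^1\rangle+d\langle\rho,\mathcal A^2\rangle=\mathcal B+d\langle\lambda,\mathcal A\rangle .$$
These are the data of $\mathcal S_\lambda$. ∎

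*Proof of Theorem 5.1.* Statements 1 and 2 are in Lemma 5.3. Statement 4 follows from Lemmas 5.2 and 5.4 and Theorem 4.3.

For statement 3, let $p$ have level $\mu$ and put $p_1=[p,\mathcal A^1(\dot p)]$. This is a solution of $\mathcal S_1$ by Theorem 4.1. Differentiating (6) in $\xi$ shows that its momentum is $J(\dot p)\circ s=\rho$, so $p_1$ has level $\rho$. If $p$ is replaced by $pg$ with $g\in G_\mu$, then $p_1$ is moved by an element of $\bar G$. Hence the map in statement 3 is well defined.

Choose $\mathcal A^2$ as in Lemma 5.4. The second reduction sends $p_1$ to $[p,\mathcal A^1(\dot p),\mathcal A^2(\dot p)]$, which corresponds to $[p,\mathcal A(\dot p)]$. So the composite
$$\operatorname{Sol}_\mu(\mathcal S,G)\to\operatorname{Sol}_\rho(\mathcal S_1,\bar G)\to\operatorname{Sol}(\mathcal S_2)\cong\operatorname{Sol}_\lambda(\mathcal S,N)$$
is the bijection (3). The second arrow is a bijection by Theorem 4.1, hence so is the first. The first arrow involves neither $\mathcal A^2$ nor $\mathcal A^0$. The assertion for arbitrary connections therefore follows from Theorem 4.1. ∎

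**Any number of stages.** Let $K_1\subset\dots\subset K_r=G$ be closed normal subgroups of $G$. After reduction by $K_1$, the group $\bar G$ has the chain of closed normal subgroups $(K_i\cap G_\nu)/(K_1)_\nu$, $i\ge2$, and we may repeat the procedure at the level $\rho$.

**Corollary 5.5.** *All $r$ stages are defined, and the solutions of the final system are in canonical bijection with those of $\mathcal S_0$.*

*Proof.* Use induction on $r$ and statements 1–3 of Theorem 5.1. These place no condition on $\mathcal S_1$ other than invariance. ∎

### 5.2 Regular Lagrangians

We now describe when the auxiliary variables can be removed. The connections are those of statement 4, and $\check{\mathcal S}_i$ denotes the Routhian form of $\mathcal S_i$, with Routhian $R_i$.

**Corollary 5.6.** *Let $L$ be $K$-regular at $\nu$.*

1. *The system $\check{\mathcal S}_1$ is $\bar G$-regular at $\rho$ if and only if $L$ is $N$-regular at $\lambda$. In that case its Routhian reduction is the system $\check{\mathcal S}_2=\check{\mathcal S}_\lambda$ on $P/G_\mu K_\nu^0$.*
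2. *Suppose in addition that $L$ is $N$-regular at $\lambda$ and $G$-regular at $\mu$. Then the projection $\tau:P/G_\mu\to P/G_\mu K_\nu^0$ is identified with the vector bundle $E^*$, and it induces a bijection on solutions. Moreover,*
$$R_0=\operatorname{stat}_{e\in E}\big(R_2(v'+e)-\langle y,e\rangle\big),\qquad\mathcal B_0=\tau^*\mathcal B_2+d\theta .$$

*Proof.* Fix $v$, and regard (7) as a function $f(\kappa,\bar\eta)$. Regularity of $\check{\mathcal S}_1$ concerns the function $\operatorname{stat}_\kappa f$ of $\bar\eta$. Its critical points correspond bijectively to those of $f$, with the same critical values. Its Hessian is the Schur complement of the invertible $\kappa$-block in the Hessian of $f$. This proves statement 1.

For statement 2, apply the same argument to the variables $(\eta',e)$ in the proof of Theorem 4.3. ∎

Thus only the three subspaces $\mathfrak k$, $\mathfrak k+\mathfrak g_\nu$ and $\mathfrak g$ matter, and only at the chosen level.

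The next proposition shows exactly when the two extensions of the framework of [8] are needed. In it the groups act on $Q$ itself, not on its cover.

**Proposition 5.7.** *Let $(Q,L)$ be an ordinary $G$-invariant system.*

1. *The form $\mathcal B_1$ has a potential for $\bar G$ on $Q/K_\nu$ if and only if $\langle\nu,\mathrm{Ad}_k\xi-\xi\rangle=0$ for all $k\in K_\nu$ and $\xi\in\mathfrak g_\nu$.*
2. *The action of $\bar G$ on $Q/K$ is proper if and only if $KG_\nu$ is closed in $G$.*

*Proof.* A potential exists if and only if $\rho$ descends to $Q/K_\nu$, because all levels differ by constants. The group $K_\nu$ acts trivially on $\bar{\mathfrak g}$. So $\rho$ descends if and only if (5) vanishes for all $g\in K_\nu$. For constant $\mu$, this is the stated condition.

The group $G/K$ acts freely and properly on $Q/K$, and $\bar G\to G/K$ is injective with image $KG_\nu/K$. If this image is closed, the map is an embedding and the action is proper. Conversely, a proper action has closed orbits, so the image is closed. ∎

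When both conditions hold and $L$ is $G$-hyperregular, $\check{\mathcal S}_2$ is the magnetic Lagrangian system
$$(Q/K_\nu)/\bar G_\rho\to(Q/K)/\bar G ,$$
and we recover the theorem of [8]. The first condition holds if $K_\nu$ is connected. The second has to be added to the statement in [8]. The corresponding closedness assumption appears in the symplectic normal subgroup analysis of [17, Proposition 3.8].

### 5.3 Actions that are not free

Since Theorem 5.1 allows singular Lagrangians, it also applies to a desingularization of a non-free action. Let $G$ act properly and effectively on a connected $n$-manifold $P$, preserving $L$ and $\mathcal B$. Definition 3.2 still makes sense.

Choose an invariant Riemannian metric, and let $b:P'\to P$ be the bundle of unitary frames of $TP\otimes\mathbb C$. Put $\mathcal S'=(P',0,L\circ Tb,b^*\mathcal B)$ and $\mathcal U=C^\infty(I,U(n))$.

**Corollary 5.8.** *The system $\mathcal S'$ is $G$-invariant. For every closed normal subgroup and every level $\mu$ of $\mathcal S$, the gauge group $\mathcal U$ acts on the solutions of its two reductions, and*
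$$\operatorname{Sol}_\mu(\mathcal S,G)\cong\operatorname{Sol}(\mathcal S'_0)/\mathcal U\cong\operatorname{Sol}(\mathcal S'_2)/\mathcal U .$$

*Proof.* The manifold $P'$ is connected, and $G$ acts properly on it. The action is free, since an isometry of $P$ that fixes a frame is the identity.

By (F2), the solutions of $\mathcal S'$ are the lifts of the solutions of $\mathcal S$. Levels and momenta pull back along $b$. The group $\mathcal U$ commutes with $G$ and acts simply transitively on the lifts of each curve. Hence $\operatorname{Sol}_\mu(\mathcal S,G)=\operatorname{Sol}_\mu(\mathcal S',G)/\mathcal U$. Now transport the action of $\mathcal U$ by Theorems 4.1 and 5.1. ∎

This description is smooth at the price of gauge freedom. We make no claim about a Lagrangian structure on the strata of $P/G$.

## 6 Examples

### 6.1 The Heisenberg group: no potential and no regularity

Let $Q=G=\mathbb R^3$, with product
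$$(x,y,s)(x',y',s')=\big(x+x',\,y+y',\,s+s'+\tfrac12(xy'-yx')\big).$$
Take $K=\mathbb Z\times\{0\}\times\mathbb R$ and $\nu=\Gamma\ne0$. Then $G_\nu=G$ and $K_\nu=K$. The form $\mathcal A^1=ds+\frac12(x\,dy-y\,dx)$ is a $G$-equivariant connection.

Every function $L=\ell(\dot x,\dot y,\mathcal A^1(\dot q))$ is a right-invariant Lagrangian. Its first reduction lives over the cylinder $\mathbb R/\mathbb Z\times\mathbb R$, with
$$L_1=\ell(\dot x,\dot y,\kappa)-\Gamma\kappa,\qquad\mathcal B_1=\Gamma\,dx\wedge dy .$$
The form $i_{\partial_y}\mathcal B_1=-\Gamma\,dx$ is not exact. So the second stage of [8] is unavailable, even for a Riemannian metric.

In Theorem 5.1 we have $N=G$, and $H=G_\mu$ is the centre. The second stage unrolls the cylinder to the plane $Q/H$, and $\mathcal S_2\cong\mathcal S_0$.

The Lorentzian choice $\ell=\frac12\dot x^2+\dot y\kappa$ is not $K$-regular either. Here $\kappa$ is a Lagrange multiplier in $L_1$, and the equations of $\mathcal S_1$ are
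$$\dot y=\Gamma,\qquad\ddot x=\Gamma^2,\qquad\dot\kappa=-\Gamma\dot x .$$
Theorem 5.1 applies without change.

### 6.2 The Mautner group: a foliation is needed

Let $Q=G=\mathbb R^2\ltimes\mathbb C^2$, with product $(\phi,z)(\phi',z')=(\phi+\phi',z+e^{i\phi}z')$, where all operations are componentwise. Take the right-invariant mechanical Lagrangian
$$L=\tfrac12|\dot\phi|^2+\tfrac12|\dot z-i\dot\phi z|^2 .$$
Let $a,b$ be an orthonormal basis of $\mathbb R^2$, with $a$ of irrational slope. Let $K=\mathbb Ra\ltimes\mathbb C^2$ be the Mautner group, a closed connected normal subgroup of $G$.

Choose $\mu(\omega,u)=\operatorname{Re}(u_1+u_2)$. From $\mathrm{Ad}_{(\phi,z)}(\omega,u)=(\omega,e^{i\phi}u-i\omega z)$ we find
$$\begin{aligned}G_\mu&=\{\phi\in2\pi\mathbb Z^2,\ \operatorname{Im}z=0\},\\ G_\nu&=\{\phi\in2\pi\mathbb Z^2,\ a\cdot\operatorname{Im}z=0\},\\ K_\nu&=\{\phi=0,\ a\cdot\operatorname{Im}z=0\}.\end{aligned}$$
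The group $K_\nu$ is connected, and the mechanical connection for $K$ is $G$-equivariant. So all hypotheses of [8] are satisfied.

However, $\bar G\cong\mathbb Z^2$ acts on $Q/K\cong\mathbb R$, with coordinate $b\cdot\phi$, through a dense group of translations. The quotient $(Q/K)/\bar G$ is not a manifold.

Our reductions can be computed explicitly. Put $y=-\operatorname{Im}(e^{-i\phi}z)$ and $r=a\cdot y$. For the mechanical connections,
$$\langle\mu,\mathcal A^0\rangle=y\cdot d\phi+dF,\qquad\langle\nu,\mathcal A^1\rangle=r\,a\cdot d\phi+dF,$$
where $F=\sum_j\operatorname{Re}(e^{-i\phi_j}z_j)$. The direct reduction lives on $T^2\times\mathbb R^2$, with
$$R_0=-\tfrac12|y|^2-1,\qquad\mathcal B_0=\textstyle\sum_j dy_j\wedge d\phi_j .$$
The reduction by stages lives on $Q/G_\nu=T^2\times\mathbb R$, with
$$R_2=\tfrac12(b\cdot\dot\phi)^2-\tfrac12r^2-1,\qquad\mathcal B_2=dr\wedge(a\cdot d\phi),\qquad V_2=\ker(b\cdot d\phi).$$
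The leaves of $V_2$ are dense, so this foliation comes from no fibration. As Corollary 5.6 predicts, $R_0$ is obtained from $R_2$ by a Legendre transformation in the velocity $b\cdot\dot\phi$, with conjugate momentum $b\cdot y$.

### 6.3 A subgroup that is not normal

Let $G=SL(2,\mathbb R)$ and $\mu(\xi)=\xi_{11}$, and let $N$ be the subgroup of upper triangular matrices. Then $G_\mu$ is the diagonal subgroup and $N_\lambda=N$. The unipotent element with off-diagonal entry $t$ sends $\mu$ to $\xi\mapsto\xi_{11}+t\xi_{21}$. Hence Pukanszky's condition holds.

By Theorem 4.3, the Routh reduction at $\mu$ of any $G$-invariant mechanical system $(Q,L)$ is equivalent to a Lagrangian system on $Q/N$ with a magnetic force and with $V=0$. This simplification is not accessible through normal subgroups, because $\mathfrak g$ is simple.
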